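\documentclass[twoside]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}

\newcommand{\E}[1]{\mathbb E\left[#1\right]}
\newcommand{\Prob}[1]{\mathbb P\left[#1\right]}
\newcommand{\TV}{\mathrm{TV}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem*{example}{Example}

\title{\LARGE Transmission with feedback allowing errors:\\ the mutual information bound is exact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The minimal mutual information $\mathbb R_S(d,\epsilon)$ compatible with exceeding distortion $d$ with probability $\epsilon$ describes the limits of variable-length compression up to a logarithmic term, which in general cannot be removed. We show that over the Gaussian channel with feedback no such term is present. For every source and every distortion measure, at every source blocklength, the minimum average energy is
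$$E_S^\star(d,\epsilon)=N_0\,\mathbb R_S(d,\epsilon).$$
In particular, Erokhin's function is an exact operational limit, and Shannon's energy-distortion limit for a memoryless source is reached by sending one letter at a time. Zero-delay coding, control and interactive computation obey similar identities. For general memoryless channels with a zero-cost input, we show under mild conditions that the gap to the mutual information bound is at most a constant that does not depend on the source. If channel uses are counted instead, the gap is unbounded for every discrete memoryless channel of positive capacity.
\end{abstract}

\section{Introduction and summary of results}

A source $S$ with values in $\mathcal M$ is to be reproduced in $\widehat{\mathcal M}$ at the far end of the channel
\begin{equation}
Y_i=X_i+N_i,\qquad N_i\sim\mathcal N(0,N_0/2)\ \text{i.i.d.},\label{awgn}
\end{equation}
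whose outputs are fed back to the encoder. Fidelity is measured by $\mathsf d\colon\mathcal M\times\widehat{\mathcal M}\mapsto[0,\infty]$. All alphabets are standard Borel spaces, and logarithms are natural.

\begin{defn}[$(E,d,\epsilon)$ code]\label{defn:code}
An $(E,d,\epsilon)$ feedback code consists of an integer $n$, common randomness $U$ independent of the source and the noise, encoders $X_i=\mathsf f_i(S,U,Y^{i-1})$ and a decoder $Z=\mathsf g(U,Y^n)$ such that
\begin{align}
\Prob{\mathsf d(S,Z)>d}&\le\epsilon,\label{fidelity}\\
\E{\textstyle\sum_{i=1}^nX_i^2}&\le E.
\end{align}
The fundamental limit $E_S^\star(d,\epsilon)$ is the infimum of $E$ over all such codes. If \eqref{fidelity} is replaced by $\E{\mathsf d(S,Z)}\le d$, we write $E_S^\star(d)$.
\end{defn}

Silence costs nothing, so energy takes the place of codeword length: it varies with the source outcome, and only its average is constrained. Compare the channel output with pure noise. Data processing gives
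\begin{equation}
I(S;Z)\le D(P_{Y^n|SU}\|P_{N^n}|P_{SU})\le\frac E{N_0},\label{dpi}
\end{equation}
and therefore $E_S^\star(d,\epsilon)\ge N_0\mathbb R_S(d,\epsilon)$ and $E^\star_S(d)\ge N_0\mathbb R_S(d)$, where
\begin{align}
\mathbb R_S(d,\epsilon)&\triangleq\inf_{P_{Z|S}\colon\Prob{\mathsf d(S,Z)>d}\le\epsilon}I(S;Z),\label{Rde}\\
\mathbb R_S(d)&\triangleq\inf_{P_{Z|S}\colon\E{\mathsf d(S,Z)}\le d}I(S;Z).\label{Rd}
\end{align}
For Hamming distortion and $d=0$, \eqref{Rde} is Erokhin's function $\mathbb H(S,\epsilon)$ \cite{erokhin}.

Kostina, Polyanskiy and Verd\'u \cite{kpv15} tied \eqref{Rde} to the minimum average length of a binary description of $S$. For memoryless sources satisfying regularity conditions, they proved that both quantities behave as
\begin{equation}
(1-\epsilon)kR(d)-\sqrt{\frac{k\mathcal V(d)}{2\pi}}\,e^{-\frac{(Q^{-1}(\epsilon))^2}2}+O(\log k),\label{kpv}
\end{equation}
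where $R(d)$ and $\mathcal V(d)$ are the rate-distortion and rate-dispersion functions and $Q$ is the Gaussian tail. They named joint source-channel coding with feedback as a main reason to allow errors. In \cite{kpv17} they obtained \eqref{kpv} for $E^\star_{S^k}(d,\epsilon)/N_0$ by placing a compressor in front of a feedback code.

The logarithm is inherent in compression. With common randomness, a prefix code comes within $\log(\mathbb R+1)+O(1)$ of the minimal mutual information $\mathbb R$ \cite{liegamal} (see also \cite{harsha}), and in general one cannot do better. For memoryless sources, logarithmic redundancy was studied in \cite{zyw}, and its coefficient is the subject of the recent works \cite{fan,tan}. Equality in Shannon's bound at finite blocklength has been regarded as a privilege of matched source-channel pairs \cite{gastpar}. With feedback, it is known for the Gaussian source under mean-square error \cite{sb} and for equiprobable bits sent without error \cite{ppv}.

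In Section \ref{sec:gauss} we show that the Gaussian channel with feedback is matched to every source:
\begin{equation}
E^\star_S(d,\epsilon)=N_0\mathbb R_S(d,\epsilon),\qquad E^\star_S(d)=N_0\mathbb R_S(d).\label{main}
\end{equation}
In continuous time \eqref{main} holds without any assumption. In discrete time we exclude the smallest feasible value of the constraint, and for the second identity we take $\mathsf d$ bounded. The code is deterministic, and the receiver is a linear filter followed by a memoryless map.

Section \ref{sec:seq} extends \eqref{main} to problems with several stages. The minimum energy for zero-delay coding, or for controlling an arbitrary stochastic system, equals $N_0$ times a minimal directed information. The minimum energy for computing a function of two separated sources equals $N_0$ times its external information complexity.

Section \ref{sec:general} asks which feature of the channel is responsible. If some input is free of cost and the capacity per unit cost $\mathcal C$ is attained, then under a moment condition the minimum average cost $\Gamma^\star_S(d)$ satisfies
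\begin{equation}
\mathbb R_S(d)\le\mathcal C\,\Gamma^\star_S(d)\le\mathbb R_S(d)+c,\label{mainfree}
\end{equation}
with $c$ depending on the channel alone. If every channel use has unit cost, then on any discrete memoryless channel of positive capacity some sources incur a gap of $\frac12\log\mathbb R_S(d)-O(1)$. Thus \eqref{main} and \eqref{mainfree} rely on the absence of a bandwidth constraint. We do not determine the coefficient of $\log k$ for memoryless sources under such a constraint.

The encoder behind \eqref{main} is F\"ollmer's drift \cite{follmer}, whose energy is known to equal a relative entropy; see Lehec \cite{lehec}. Our contribution in Section \ref{sec:gauss} is to turn it into a source-channel code and to realize it with finitely many channel uses. Related ideas appear in the economics of information, where experiments are implemented by diffusing beliefs \cite{hw}. The closest result on communication that we know is due to Braverman and Garg \cite{bg}, who showed in a binary model with feedback that energy and external information agree up to a constant factor.

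\section{Transmission over the Gaussian channel}\label{sec:gauss}

In the proofs we rescale the channel so that $N_0=2$.

\subsection{Optimal code}

The optimal code is simplest in continuous time, where the channel is
\begin{equation}
Y_t=\int_0^tX_r\,dr+\sqrt{N_0/2}\;W_t,\qquad0\le t\le1.\label{ct}
\end{equation}
Here $W$ is a standard Brownian motion, $X_t$ is a function of $S$, $U$ and the output up to time $t$ for which \eqref{ct} has a unique solution, and the energy is $\int_0^1X_t^2\,dt$.

Let $B$ be a standard Brownian motion, and let $g\ge0$ satisfy $\E{g(B_1)}=1$ and $D_g\triangleq\E{g(B_1)\log g(B_1)}<\infty$. Denote by $\mathbb P^g$ the law with density $g(B_1)$ with respect to Wiener measure, and put
\begin{align}
h(t,x)&\triangleq\E{g(x+B_{1-t})},&u&\triangleq\partial_x\log h,\\
J(t)&\triangleq\mathbb E^g[\log h(t,B_t)],&v(t)&\triangleq\mathbb E^g[u^2(t,B_t)].
\end{align}
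We collect the properties of $u$ that we need. The last one is F\"ollmer's identity.

\begin{lemma}\label{lemma:drift}
\begin{enumerate}[(a)]
\item The function $h$ is positive and smooth on $(0,1)\times\mathbb R$, and on $[0,1)\times\mathbb R$ if $g$ is bounded. Moreover, $J(0)=0$ and $J(t)\uparrow D_g$ as $t\uparrow1$.
\item Let $0\le t<t'<1$ and $\Delta=t'-t$. Let $\nu$ be the conditional law under $\mathbb P^g$ of $(B_{t'}-B_t)/\sqrt\Delta$, given the path up to time $t$. Then
\begin{equation}
\mathbb E^g[D(\nu\|\mathcal N(0,1))]=J(t')-J(t)\le\tfrac12\Delta\,v(t').\label{lsi}
\end{equation}
If $t>0$, the mean of $\nu$ is $\sqrt\Delta\,u(t,B_t)$.
\item $\frac12\int_0^1v(t)\,dt=D_g$.
\end{enumerate}
\end{lemma}
\begin{proof}
Appendix \ref{appx:drift}.
\end{proof}

The next result describes everything that codes for \eqref{ct} can do, outcome by outcome.

\begin{thm}[Achievable energies]\label{thm:ct}
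Let $P_{Z|S}$ be a transition kernel and let $E(\cdot)$ be a finite function on $\mathcal M$. The following are equivalent.
\begin{enumerate}[(i)]
\item There is a code for \eqref{ct} that, given any $S=s$, has output law $P_{Z|S=s}$ and average energy at most $E(s)$.
\item There is a distribution $\mu$ on $\widehat{\mathcal M}$ such that
\begin{equation}
E(s)\ge N_0\,D(P_{Z|S=s}\|\mu)\quad\text{for all }s.\label{pointwise}
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
Assume (i), and let $\mu$ be the law of the decoder's output when nothing is sent. Given $(S,U)$, the relative entropy of the received waveform with respect to Wiener measure is at most half the average energy \cite[Prop.~1]{lehec}. Averaging over $U$ and applying data processing gives \eqref{pointwise}.

Assume (ii). First let $\widehat{\mathcal M}=\{0,1\}$, $q=\mu(1)$ and $p=P_{Z|S=s}(1)$. If $q\in\{0,1\}$, then $p=q$ and nothing needs to be sent. Otherwise the decoder outputs $Z=1\{Y_1>\theta\}$, where $\theta=Q^{-1}(q)$. Let $g=p/q$ on $(\theta,\infty)$ and $g=(1-p)/(1-q)$ elsewhere, so that $D_g=D(P_{Z|S=s}\|\mu)$. The encoder sends $X_t=u(t,Y_t)$, where $u=\partial_x\log h$ and
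\begin{equation}
h(t,x)=\frac pq\,Q\!\left(\frac{\theta-x}{\sqrt{1-t}}\right)+\frac{1-p}{1-q}\,Q\!\left(\frac{x-\theta}{\sqrt{1-t}}\right).\label{encoder}
\end{equation}
By Girsanov's theorem, $B_t-\int_0^tu(r,B_r)\,dr$ is a Brownian motion under $\mathbb P^g$. Hence \eqref{ct} has a solution with law $\mathbb P^g$. Since $u$ is locally Lipschitz on $[0,1)\times\mathbb R$, there is at most one solution for each noise path. It follows that $\Prob{Z=1|S=s}=p$, and by Lemma \ref{lemma:drift}(c) the average energy is $2D_g$.

In general, identify $\widehat{\mathcal M}$ with a Borel subset of $\{0,1\}^{\mathbb N}$ and write $Z=(Z_1,Z_2,\ldots)$. By Brownian scaling, the binary code can be run in an interval of any length with the same energy. Split $[0,1)$ into consecutive intervals of lengths $2^{-j}$, $j\ge1$. At the start of the $j$-th interval both terminals know $Z^{j-1}$, and they run the binary code with
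\begin{equation}
p=P_{Z_j|S,Z^{j-1}}(1|s,Z^{j-1}),\quad q=\mu_{Z_j|Z^{j-1}}(1|Z^{j-1}).
\end{equation}
The output has law $P_{Z|S=s}$. By the chain rule, the average energy is $2D(P_{Z|S=s}\|\mu)$.
\end{proof}

The average of the right side of \eqref{pointwise} is minimized by $\mu=P_Z$, where it equals $N_0I(S;Z)$. So \eqref{main} holds for \eqref{ct} with no restriction on $\mathsf d$, $d$ or $\epsilon$. The minimum energy is attained whenever the infimum in \eqref{Rde} or \eqref{Rd} is.

\begin{example}
Let $\mathcal M$ be countable and $Z=S$. By Theorem \ref{thm:ct}, error-free transmission with energies $E(s)$ is possible if and only if
\begin{equation}
\sum_{s\in\mathcal M}e^{-E(s)/N_0}\le1.
\end{equation}
This is Kraft's inequality with no integer constraint.
\end{example}

\subsection{Nonasymptotic bounds}

We return to the channel \eqref{awgn}. For later use, we allow side information $V$ at both terminals. Total variation distance, with values in $[0,1]$, is denoted by $\TV$.

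\begin{thm}[Simulation of a test channel]\label{thm:sim}
Let $I=I(S;Z|V)<\infty$ and $0<\delta\le\frac12$. There is a deterministic feedback code for \eqref{awgn}, with $(S,V)$ known to the encoder and $V$ to the decoder, whose output $\hat Z$ and inputs satisfy
\begin{align}
\TV(P_{SV\hat Z},P_{SVZ})&\le3\delta,\label{simtv}\\
\E{\textstyle\sum_iX_i^2}&\le(1+\delta)N_0I,\label{simmean}\\
\textstyle\sum_iX_i^2&\le N_0I/\delta\quad\text{always}.\label{simpeak}
\end{align}
If $Z$ takes $M$ values, the number of channel uses is at most
\begin{equation}
2+\left(2+I\delta^{-4}\right)\log\frac M\delta.\label{delay}
\end{equation}
\end{thm}

\begin{proof}
Choose a jointly measurable $\phi$ such that $\phi(V,B_1)$ has law $P_{Z|V}$ when $B$ is a Brownian motion independent of $V$. If $Z$ takes $M$ values, take $\phi(V,\cdot)$ to be a step function with at most $M-1$ jumps. If $I=0$, the decoder applies $\phi$ to one noise sample. So let $I>0$.

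Define an ideal law $\mathbb P^\star$ as follows. Draw $(S,V)$, and then draw $B$ from $\mathbb P^g$, where
\begin{equation}
g(x)=\frac{dP_{Z|SV}}{dP_{Z|V}}\bigl(\phi(V,x)\bigr).
\end{equation}
Under $\mathbb P^\star$, the triple $(S,V,\phi(V,B_1))$ has law $P_{SVZ}$, and $\mathbb E^\star[D_g]=I$. On the null set where $g$ is undefined or $D_g=\infty$, the encoder will stay silent.

Put $\gamma=2\delta^4/I$, $t_i=1-(1+\gamma)^{-i}$ and $\Delta_i=t_i-t_{i-1}$. Note that $\Delta_i=(1+\gamma)\Delta_{i+1}$. Under $\mathbb P^\star$, define
\begin{align}
Y_i&=(B_{t_i}-B_{t_{i-1}})/\sqrt{\Delta_i},\\
m_i&=\mathbb E^\star[Y_i|S,V,Y^{i-1}],\\
e_i&=\tfrac12\mathbb E^\star[m_i^2],\qquad I_i=\mathbb E^\star[J(t_i)-J(t_{i-1})].
\end{align}
By Lemma \ref{lemma:drift}(a), $\sum_{i\ge1}I_i=I$. Any law $\nu$ with mean $m$ satisfies
\begin{equation}
D(\nu\|\mathcal N(0,1))=\tfrac12m^2+D(\nu\|\mathcal N(m,1)).\label{pyth}
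\end{equation}
Together with Lemma \ref{lemma:drift}(b), this gives
\begin{equation}
e_i\le I_i\le\tfrac12\Delta_i\,\mathbb E^\star[v(t_i)]=(1+\gamma)e_{i+1}.
\end{equation}
Summing over $i$, we obtain
\begin{equation}
\frac I{1+\gamma}\le\sum_{i\ge1}e_i\le I.\label{sandwich}
\end{equation}

Now use the functions $m_i$ as encoders for \eqref{awgn}: send $X_i=m_i(S,V,Y^{i-1})$ for $i\le n$. Let $\mathbb P'$ be the resulting law of $(S,V,Y^n)$. By the chain rule, \eqref{pyth} and \eqref{sandwich},
\begin{equation}
D(\mathbb P^\star_{SVY^n}\|\mathbb P')=\sum_{i=1}^n(I_i-e_i)\le\gamma I.
\end{equation}
Pinsker's inequality yields $\TV(\mathbb P^\star_{SVY^n},\mathbb P')\le\delta^2$ for every $n$.

To control the energy, put $K=I/\delta$ and $\mathcal E=\frac12\sum_{i\le n}m_i^2$. Modify the encoder so that it falls silent for good at the first $i$ with $\frac12\sum_{j\le i}m_j^2>K$, and call the new law $\mathbb P''$. Then \eqref{simpeak} holds. If both encoders are driven by the same noise, they agree until that time. Hence half the average energy of the modified encoder is at most
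\begin{equation}
\mathbb E'[\min\{\mathcal E,K\}]\le\mathbb E^\star[\mathcal E]+K\delta^2\le(1+\delta)I,
\end{equation}
which is \eqref{simmean}. The laws $\mathbb P'$ and $\mathbb P''$ coincide on $\{\mathcal E\le K\}$, so
\begin{equation}
\TV(\mathbb P^\star_{SVY^n},\mathbb P'')\le\delta^2+\mathbb P^\star[\mathcal E>K]\le2\delta.\label{tv1}
\end{equation}

The encoder is silent at time $n+1$, and the decoder outputs
\begin{equation}
\hat Z=\phi\Bigl(V,\ \sum_{i=1}^n\sqrt{\Delta_i}\,Y_i+\sqrt{1-t_n}\,Y_{n+1}\Bigr).\label{decoder}
\end{equation}
Let $\eta_n$ be the value that the left side of \eqref{simtv} would have if $(S,V,Y^n)$ had its ideal law and $Y_{n+1}$ were independent noise. By \eqref{tv1}, it suffices to make $\eta_n\le\delta$. Replacing the last increment of $B$ by independent noise costs $I-\mathbb E^\star[J(t_n)]$ in relative entropy. Therefore $\eta_n\to0$ by Pinsker's inequality.

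Finally, let $Z$ take $M$ values and let $t_n\ge\frac12$. Given $V$ alone, $B$ is a standard Brownian motion, both before and after that replacement. Each jump of $\phi(V,\cdot)$ separates $B_{t_n}$ from $B_1$ with probability at most
\begin{equation}
\frac{\E{|B_1-B_{t_n}|}}{\sqrt{2\pi t_n}}\le\frac{\sqrt2}\pi\sqrt{1-t_n}.
\end{equation}
Comparing both outputs with $\phi(V,B_{t_n})$ gives $\eta_n\le M(1+\gamma)^{-n/2}$. Since $1/\log(1+\gamma)\le1+1/\gamma$, the choice $n=\lceil(2+I\delta^{-4})\log(M/\delta)\rceil$ ensures both $t_n\ge\frac12$ and $\eta_n\le\delta$.
\end{proof}

Denote by $\epsilon_{\min}$ the infimum of those $\epsilon$ for which $\mathbb R_S(d,\epsilon)<\infty$, and by $d_{\min}$ the infimum of those $d$ for which $\mathbb R_S(d)<\infty$.

\begin{thm}[Minimum energy]\label{thm:main}
For any source, any distortion measure and any $\epsilon>\epsilon_{\min}$,
\begin{equation}
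E_S^\star(d,\epsilon)=N_0\,\mathbb R_S(d,\epsilon).\label{thmexcess}
\end{equation}
If $\mathsf d$ is bounded and $d>d_{\min}$, then
\begin{equation}
E_S^\star(d)=N_0\,\mathbb R_S(d).\label{thmavg}
\end{equation}
\end{thm}

\begin{proof}
Since \eqref{thmexcess} is \eqref{thmavg} for the distortion measure $1\{\mathsf d>d\}$, it suffices to prove \eqref{thmavg}. The converse is \eqref{dpi}. For achievability, fix $d'\in(d_{\min},d)$ and a test channel with distortion at most $d'$ and $I(S;Z)\le\mathbb R_S(d')+\delta$. For small $\delta$, the code in Theorem \ref{thm:sim} has distortion at most $d'+3\delta\sup\mathsf d\le d$. Letting $\delta\to0$, we get $E^\star_S(d)\le N_0\mathbb R_S(d')$. Now let $d'\uparrow d$. The function $\mathbb R_S$ is convex and finite on $(d_{\min},\infty)$, hence continuous there.
\end{proof}

\begin{example}
Any discrete source can be sent with error probability $\epsilon>0$ at minimum energy $N_0\mathbb H(S,\epsilon)$. For $M$ equiprobable messages and $0<\epsilon\le1-\frac1M$, this equals
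\begin{equation}
N_0\left(\log M-\epsilon\log(M-1)-h_2(\epsilon)\right),
\end{equation}
where $h_2$ is the binary entropy function. Thus Fano's inequality gives the exact limit for every $M$.
\end{example}

\subsection{Memoryless sources}

Let $S^k$ be i.i.d., and let the distortion measure be separable and bounded. Then $\mathbb R_{S^k}(d)=kR(d)$, and for $d>d_{\min}$ Theorem \ref{thm:main} gives
\begin{equation}
E^\star_{S^k}(d)=k\,N_0R(d)\qquad\text{for every }k\ge1.
\end{equation}
Under an average distortion constraint, therefore, nothing is gained by collecting source letters into blocks.

Under an excess distortion constraint, \eqref{thmexcess} and \cite[Th.~9]{kpv15} recover the expansion \eqref{kpv}. They also show that its remainder belongs entirely to the convex program \eqref{Rde}: none of it is a cost of coding. For a finite reproduction alphabet, \eqref{delay} is polynomial in $k$ and $1/\delta$.

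\subsection{Discussion}

A code that wastes no energy must meet two requirements. Its output must look like pure noise, and the output must reveal nothing about $S$ beyond what $Z$ reveals. Compression generally violates the second requirement, because a decoder that recovers the index also learns that the encoder preferred that codeword to all the others. In \eqref{encoder} the encoder does not choose the reproduction in advance. It pushes the waveform only enough to give $Z$ the right conditional law, and the noise makes the remaining choices.

The difference is not bounded. A scheme that delivers a discrete description $F$ without error needs energy at least $N_0H(F|U)$. Theorem \ref{thm:time} below, applied to a Huffman code for $F$, exhibits sources for which
\begin{equation}
H(F|U)\ge\mathbb R_S(d)+\log\mathbb R_S(d)-6.
\end{equation}

The geometric weights in \eqref{decoder} are those of a Schalkwijk--Kailath receiver \cite{sk}. Similar time grids are used to discretize diffusion samplers \cite{benton}.

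\section{Zero-delay and distributed coding}\label{sec:seq}

Since Theorem \ref{thm:sim} has no fixed overhead, it can be applied repeatedly. A \emph{protocol} with $m$ stages is a sequence of transition kernels that, for $j=1,\ldots,m$, generate an observation $A_j$ from $(A^{j-1},Z^{j-1})$ and then a message $Z_j$ from $(A_j,Z^{j-1})$. We implement it by replacing each message kernel with a feedback code.

\begin{lemma}\label{lemma:compose}
Let $I_j=I(A_j;Z_j|Z^{j-1})<\infty$ for all $j$. For every $\delta>0$, there is an implementation with average energy at most $N_0\sum_jI_j+\delta$ under which the law of $(A^m,Z^m)$ changes by at most $\delta$ in total variation.
\end{lemma}

\begin{proof}
At stage $j$, apply Theorem \ref{thm:sim} with source $A_j$, side information $Z^{j-1}$ and parameter $\delta_j$. By induction, the law of $(A^j,Z^j)$ changes by at most $3\sum_{l\le j}\delta_l$. By \eqref{simmean} and \eqref{simpeak}, the average energy spent at stage $j$ is at most
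\begin{equation}
N_0I_j\Bigl(1+\delta_j+\frac3{\delta_j}\sum_{l<j}\delta_l\Bigr).
\end{equation}
Take $\delta_j=\eta^{m-j+1}$ with $\eta$ small.
\end{proof}

\subsection{Zero-delay coding and control}

At times $t=1,\ldots,T$, a system produces a state $S_t$ according to a given kernel $P_{S_t|S^{t-1}Z^{t-1}}$. An encoder that knows $S^t$ and the past channel outputs then uses \eqref{awgn} any finite number of times. The receiver must choose $Z_t$ before the next state appears. Performance is measured by a bounded function $\mathsf d(S^T,Z^T)$. Zero-delay coding is the case in which the states do not depend on the $Z_t$.

Let $E^\star_\to(d)$ be the infimum of the total average energy compatible with $\E{\mathsf d(S^T,Z^T)}\le d$. Let $\mathbb R_\to(d)$ be the infimum of the directed information
\begin{equation}
I(S^T\to Z^T)=\sum_{t=1}^TI(S^t;Z_t|Z^{t-1})
\end{equation}
over the policies $\{P_{Z_t|S^tZ^{t-1}}\}$ that meet the same constraint. This function is a standard lower bound, known to be tight for scalar linear Gaussian systems \cite{tsm,kh}.

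\begin{thm}[Minimum energy with zero delay]\label{thm:causal}
If $\mathbb R_\to(d')<\infty$ for some $d'<d$, then
\begin{equation}
E^\star_\to(d)=N_0\,\mathbb R_\to(d).
\end{equation}
\end{thm}

\begin{proof}
Let $G$ be the kernel from $z^T$ to $s^T$ given by $\prod_tP_{S_t|S^{t-1}Z^{t-1}}$. By the chain rule,
\begin{equation}
I(S^T\to Z^T)=D(P_{Z^TS^T}\|P_{Z^T}G).\label{di}
\end{equation}
Given a code, let $\bar P$ be the law obtained by silencing the encoder while keeping the system and the receiver unchanged. As in \eqref{dpi}, $D(P\|\bar P)\le E/N_0$. Since $\bar P_{Z^TS^T}=\bar P_{Z^T}G$, data processing and \eqref{di} give $I(S^T\to Z^T)\le E/N_0$. This is the converse.

The joint laws generated by policies form a convex set, so $\mathbb R_\to$ is convex by \eqref{di}. Achievability now follows as in Theorem \ref{thm:main}, using Lemma \ref{lemma:compose} with $A_t=S^t$.
\end{proof}

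\subsection{Two separated sources}

Two terminals observe dependent finite-alphabet sources $S_1$ and $S_2$. Each has its own copy of \eqref{awgn}, with independent noise, and both see the outputs of both channels. A function $f(S_1,S_2)$ is to be recovered from these outputs with error probability at most $\epsilon$. Let $E^\star_f(\epsilon)$ be the infimum of the total average energy.

The external information complexity $\mathbb I_f(\epsilon)$ is the infimum of $I(S_1,S_2;Z^m)$ over the protocols of any finite length in which $A_j$ alternates between $S_1$ and $S_2$, and whose transcript $Z^m$ determines $f$ with error probability at most $\epsilon$.

\begin{thm}[Minimum energy for computation]
For every $\epsilon>0$, $E^\star_f(\epsilon)=N_0\,\mathbb I_f(\epsilon)$.
\end{thm}

\begin{proof}
The common randomness and the channel outputs of any code form the transcript of such a protocol. As in \eqref{dpi}, this transcript carries at most $E/N_0$ nats about $(S_1,S_2)$.

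For any such protocol, $I(S_1,S_2;Z^m)=\sum_jI(A_j;Z_j|Z^{j-1})$. Moreover, $\mathbb I_f$ is finite and convex, because the first message can select one of two protocols at random. Achievability follows from Lemma \ref{lemma:compose} as before.
\end{proof}

\section{General memoryless channels}\label{sec:general}

\subsection{The setup}

Consider a memoryless channel that responds to the input $x$ with an output of law $P_x$, at a cost $\mathsf b(x)$. Codes are as in Definition \ref{defn:code}, with $\mathsf b(X_i)$ in place of $X_i^2$. Throughout this section $\mathsf d$ is bounded and the constraint is $\E{\mathsf d(S,Z)}\le d$, which includes \eqref{fidelity} as a special case. The minimum average cost is denoted by $\Gamma^\star_S(d)$.

\subsection{Channels with a free input}

Suppose that $\mathsf b(0)=0$ and that all other inputs have positive cost. The capacity per unit cost is then \cite{verdu}
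\begin{equation}
\mathcal C=\sup_{x\ne0}\frac{D(P_x\|P_0)}{\mathsf b(x)}.\label{cpuc}
\end{equation}
We make the following assumptions.
\begin{enumerate}[(A)]
\item $0<\mathcal C<\infty$, and the supremum in \eqref{cpuc} is attained at an input that we label $1$.
\item The log-likelihood ratio $\xi=\log\frac{dP_1}{dP_0}(Y)$ satisfies $\mathbb E_1[(\xi^+)^2]<\infty$, where the subscript indicates $Y\sim P_1$.
\end{enumerate}
Both hold for every finite channel with $0<\mathcal C<\infty$. Put
\begin{equation}
D=\mathbb E_1[\xi],\quad\omega=\frac{\mathbb E_1[(\xi^+)^2]}D,\quad\beta=\int\sqrt{dP_0\,dP_1}<1.
\end{equation}

\begin{thm}[Bounded gap]\label{thm:free}
Under (A) and (B), for every source and every $d>d_{\min}$,
\begin{equation}
\mathbb R_S(d)\le\mathcal C\,\Gamma_S^\star(d)\le\mathbb R_S(d)+1+\omega+\frac{D(1+4e^\omega)}{(1-\beta)^2}.\label{free}
\end{equation}
\end{thm}

The code performs rejection sampling, as in \cite{harsha}, but the channel noise decides which proposal is accepted. The encoder waits until the noise has begun to announce a suitable proposal, and pays only to complete the announcement. We also need to send a few bits reliably, which we do by transmitting only when the receiver is wrong (cf.\ \cite{kramer}).

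\begin{lemma}\label{lemma:bit}
With feedback, either value of a bit can be sent with arbitrarily small error probability, using the input $1$ at most $(1-\beta)^{-2}$ times on average.
\end{lemma}

\begin{proof}
The receiver keeps a tentative value of the bit. In round $j=1,\ldots,r$, the encoder sends $j$ ones if that value is wrong and $j$ zeros otherwise. The receiver applies a maximum likelihood test, and flips the value if it decides that ones were sent. After round $j$ the value is wrong only if that test erred, which has probability at most $\beta^j$. So the final error probability is at most $\beta^r$, and the average number of ones is at most $\sum_{j\ge1}j\beta^{j-1}=(1-\beta)^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
The converse is \eqref{dpi} with $P_0^n$ in place of $P_{N^n}$. For achievability, fix a test channel with $I=I(S;Z)<\infty$ and information density $\imath(s;z)$. As in Theorem \ref{thm:main}, it suffices to approximate $P_{SZ}$ arbitrarily well in total variation, while sending on average at most
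\begin{equation}
\frac{I+1+\omega}D+\frac{1+4e^\omega}{(1-\beta)^2}\label{ones}
\end{equation}
ones.

We first record some facts about the random walk $\Lambda_t$ whose steps are independent copies of $\xi$. For $a\ge0$, let $T_a=\min\{t\colon\Lambda_t>a\}$. Lorden's inequality \cite{lorden} states that $\mathbb E_1[\Lambda_{T_a}-a]\le\omega$. By Wald's identity, a change of measure and Jensen's inequality,
\begin{gather}
\mathbb E_1[T_a]\le(a+\omega)/D,\label{wald}\\
e^{-a-\omega}\le\mathbb P_0[T_a<\infty]=\mathbb E_1[e^{-\Lambda_{T_a}}]\le e^{-a}.\label{hit}
\end{gather}
Fix $A>0$. For $a\le A$, the same change of measure gives $\mathbb P_0[m<T_a<\infty]\le e^{-a}\mathbb P_1[T_A>m]$. Hence for all large $m$,
\begin{equation}
\mathbb P_0[T_a\le m]\ge\kappa e^{-a},\quad0\le a\le A,\label{hitm}
\end{equation}
where $\kappa=\frac12e^{-\omega}$.

The first phase of the code has $L$ frames of $2m$ channel uses each. The common randomness attaches to frame $l$ an independent proposal $\bar Z_l\sim P_Z$. In each frame, both terminals compute the walk $\Lambda$ from the outputs, starting at $0$. The frame is \emph{flagged} if the walk ever exceeds $A$.

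Let $\rho(s)=\Prob{\imath(s;Z)\le A|S=s}$. If $\rho(S)<\frac12$, the encoder never transmits. Otherwise, until it has accepted a proposal, it treats frame $l$ as follows. Write $\imath=\imath(S;\bar Z_l)$.
\begin{itemize}
\item If $\imath>A$, it stays silent.
\item If $\imath\le A$, it sets $a=A-\imath^+$ and listens. If $T_a\le m$, then at time $T_a$ it \emph{accepts} the proposal with probability $\kappa e^{\imath-A}/\mathbb P_0[T_a\le m]$. This is at most $1$ by \eqref{hitm}.
\item Once it accepts, it sends ones until the walk exceeds $A$ or the frame ends. It is silent for the rest of the phase.
\end{itemize}
If a proposal was accepted, let $F$ be the number of flagged frames that preceded it. In the second phase, the encoder sends $F$ in unary, using Lemma \ref{lemma:bit} for each of the $F+1$ bits. The decoder outputs the proposal of the $(F+1)$-th flagged frame.

Given $S=s$ and $\bar Z_l=z$, the acceptance probability is $\kappa e^{\imath(s;z)-A}1\{\imath(s;z)\le A\}$. Hence each frame leads to acceptance with probability $\kappa e^{-A}\rho(s)$, and the accepted proposal has law $P_{Z|S=s}$ conditioned on $\imath(s;Z)\le A$. The decoder outputs it unless one of the following happens:
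\begin{itemize}
\item $\rho(S)<\frac12$;
\item no proposal is accepted in $L$ frames;
\item the accepted frame is not flagged, which has probability at most $\mathbb P_1[T_A>m]$;
\item a bit of the second phase is received in error.
\end{itemize}
Choosing $A$, $m$, $L$ and the number of rounds in Lemma \ref{lemma:bit} large, in that order, makes the total variation distance to $P_{SZ}$ as small as we wish.

It remains to count the ones. At acceptance, the walk has less than $\imath^+$ left to climb. Conditioning on $\imath\le A$ does not increase the mean of $\imath^+$, and $\E{\imath^+(S;Z)}\le I+1$ because $x\log\frac1x\le1$. By \eqref{wald}, the first phase contributes at most the first term of \eqref{ones}.

A frame without acceptance is silent. So by \eqref{hit}, the probability that a given frame is flagged without acceptance is at most $e^{-A}$. On average, the encoder examines at most $e^A/(\kappa\rho(s))$ frames. Therefore the mean of $F$, taken to be $0$ when nothing is accepted, is at most $2/\kappa=4e^\omega$. By Lemma \ref{lemma:bit}, the second phase contributes at most the second term of \eqref{ones}.
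\end{proof}

\begin{remark}
For a finite channel, the constant in \eqref{free} cannot be replaced by $0$. Let $S$ be a fair bit, with Hamming distortion and $d=\frac12-\theta$. To improve on guessing by $\theta$, a code must use a costly input with probability at least $\theta$. So $\Gamma_S^\star(d)\ge\theta\min_{x\ne0}\mathsf b(x)$, whereas $\mathbb R_S(d)=O(\theta^2)$.
\end{remark}

\begin{remark}
The code above uses on the order of $e^A$ frames. We have no analog of the polynomial bound \eqref{delay} for general channels.
\end{remark}

\subsection{Channels without a free input}

Now let the channel have finite alphabets and capacity $C>0$, and count channel uses. As in \cite{kpv17}, a variable-length feedback code decodes at a stopping time $\tau$ of $(U,Y_1,Y_2,\ldots)$, and its cost is $\ell=\E\tau$. Let $P_Y^\star$ be the capacity-achieving output distribution. Let $\sigma^2$ be the maximum over $x$ of the variance of $\log(P_x(Y)/P^\star_Y(Y))$ under $P_x$.

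\begin{thm}[Unbounded gap]\label{thm:time}
There are finite sources, distortion measures and distortion levels with arbitrarily large $\mathbb R=\mathbb R_S(d)$ such that, on every channel as above, every variable-length feedback code with distortion at most $d$ satisfies
\begin{equation}
C\ell\ge\mathbb R+\log\mathbb R-\log\bigl(1+\sigma\sqrt\ell\bigr)-5.\label{time}
\end{equation}
In particular, $C\ell\ge\mathbb R+\frac12\log\mathbb R-O(1)$, and for a noiseless channel $C\ell\ge\mathbb R+\log\mathbb R-5$.
\end{thm}
\begin{proof}
Appendix \ref{appx:time}.
\end{proof}

\appendices

\section{Proof of Lemma \ref{lemma:drift}}\label{appx:drift}

Let $\varphi_t$ be the $\mathcal N(0,t)$ density. For $0<t<1$, the ratio $\varphi_{1-t}(y-x)/\varphi_1(y)$ and its derivatives in $(t,x)$ are bounded in $y$, locally uniformly in $(t,x)$. Since $g\varphi_1$ is a probability density, $h$ is finite, positive and smooth. If $g$ is bounded, the same holds at $t=0$ by dominated convergence.

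The restriction of $\mathbb P^g$ to the path up to time $t$ has density $h(t,B_t)$, so $J(t)$ is its relative entropy. These restrictions increase to the whole path as $t\uparrow1$, and therefore $J(t)\uparrow D_g$. This proves (a).

Given the past and $B_t=x$, the law $\nu$ has density
\begin{equation}
r(y)=\frac{h(t',x+\sqrt\Delta\,y)}{h(t,x)}
\end{equation}
with respect to $\mathcal N(0,1)$. This gives the equality in \eqref{lsi}. The Gaussian logarithmic Sobolev inequality \cite{gross} states that
\begin{equation}
D(\nu\|\mathcal N(0,1))\le\frac12\int\left(\frac{r'}r\right)^2d\nu.
\end{equation}
Since $r'(y)/r(y)=\sqrt\Delta\,u(t',x+\sqrt\Delta\,y)$, the inequality in \eqref{lsi} follows.

For $t>0$, the integral $h(t,x)=\int h(t',x')\varphi_\Delta(x'-x)\,dx'$ is finite for all $x$, so it can be differentiated in $x$ under the integral sign. Dividing the result by $h(t,x)$ shows that $u(t,x)$ is the mean of $\nu$ divided by $\sqrt\Delta$. This proves (b).

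By (b) and \eqref{pyth}, for $0<t<t'<1$,
\begin{equation}
\tfrac12(t'-t)\,v(t)\le J(t')-J(t)\le\tfrac12(t'-t)\,v(t').
\end{equation}
Hence $v$ is finite and nondecreasing, and Riemann sums give $J(t')-J(t)=\frac12\int_t^{t'}v$. Also, $0\le J(t)\le\frac12tv(t)\to0$ as $t\downarrow0$. Together with (a), this proves (c).

\section{Proof of Theorem \ref{thm:time}}\label{appx:time}

Let $S$ be equiprobable on the integers modulo $M$. Let $\mathsf d(s,z)=\log j$, where $j\in\{1,\ldots,M\}$ is congruent to $s-z$. Put
\begin{equation}
H_M=\sum_{j=1}^M\frac1j,\qquad d=\sum_{j=1}^M\frac{\log j}{jH_M}.
\end{equation}
Any admissible test channel has $H(S|Z)\le d+\log H_M$. Equality holds when $Z$ is equiprobable and $S-Z$ is independent of $Z$ with law $1/(jH_M)$. Thus
\begin{equation}
\mathbb R=\log M-d-\log H_M.\label{zipf}
\end{equation}
Since $d\sim\frac12\log M$, we have $\mathbb R\to\infty$ as $M\to\infty$. Note also that $H_M\ge\log M\ge\mathbb R$.

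Fix a code with $\ell<\infty$, and define
\begin{equation}
\Lambda=\sum_{i=1}^\tau\log\frac{P_{X_i}(Y_i)}{P_Y^\star(Y_i)},\qquad N=\lceil C\tau-\Lambda\rceil.
\end{equation}
Recall that $D(P_x\|P_Y^\star)\le C$ for all $x$. Hence $C\tau-\Lambda$ is the sum of a nonnegative variable, whose mean we call $b$, and a stopped martingale with mean $0$ and variance at most $\sigma^2\ell$. Consequently, $\E N\ge b$ and $\E{|N|}\le1+b+\sigma\sqrt\ell$. Bounding the entropy of $|N|$ by that of a geometric variable gives
\begin{align}
H(N)&\le\log2+1+\log(1+\E{|N|})\notag\\
&\le3+b+\log\bigl(1+\sigma\sqrt\ell\bigr).\label{HN}
\end{align}

Let $\Theta=C\tau-N+\mathsf d(S,Z)-\log M$. We claim that for every integer $j$ and real $x$,
\begin{equation}
\Prob{\Theta\le x,\,N=j}\le e^{x+1}.\label{claim}
\end{equation}
Fix $U$ and a string $y$ of length $t$ at which the decoder stops. This fixes $Z$. If $N=j$, the probability of $y$ given $S=s$ is at most $e^{Ct-j+1}\prod_iP_Y^\star(y_i)$. If in addition $\Theta\le x$, then $s$ is one of at most $Me^{x-Ct+j}$ outcomes, each of probability $1/M$. So $y$ contributes at most $e^{x+1}\prod_iP_Y^\star(y_i)$. The stopped strings are prefix-free, so these products sum to at most $1$, and \eqref{claim} follows.

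Integrating the tail bound \eqref{claim} gives $\E{\Theta|N=j}\ge\log\Prob{N=j}-2$. Hence $\E\Theta\ge-H(N)-2$, and by \eqref{HN},
\begin{align}
C\ell+d-\log M&\ge\E N-H(N)-2\notag\\
&\ge-5-\log\bigl(1+\sigma\sqrt\ell\bigr).
\end{align}
With \eqref{zipf} and $H_M\ge\mathbb R$, this is \eqref{time}.

For the last sentence of the theorem we may assume that $C\ell\le2\mathbb R$, in which case $\log(1+\sigma\sqrt\ell)\le\frac12\log\mathbb R+O(1)$. A noiseless channel has $\sigma=0$.

\end{document}
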